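\documentclass[twoside]{article}
\usepackage{amssymb,amsmath,array}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bfq}{\mbox{\boldmath $q$}}

\begin{document}
\title{The Sivers Function From SIDIS and $e^+e^-$ Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish how much of the flavour structure of the Sivers function is fixed by Semi-Inclusive Deep Inelastic Scattering (SIDIS), and show how to measure the rest. At leading power and to all orders in $\alpha_s$, SIDIS determines the $u,d,s,\bar u,\bar d,\bar s$ Sivers functions up to exactly four functions of the impact parameter. Four hadron-pair correlations in $e^+e^-$ annihilation reduce this freedom to four signs. All six Sivers functions then follow from closed formulae in measured cross sections, with no parameterization and no input set of distribution or fragmentation functions. A necessary and sufficient SIDIS test of the sign of the $\bar s$ Sivers function and parameter-free relations for Drell--Yan experiments are given. The results are analytic; no new fit is performed.
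\end{abstract}

The pion and kaon asymmetries measured by HERMES~\cite{hermes} and COMPASS~\cite{compass} led Anselmino {\em et al.}~\cite{source} to an extraction of the Sivers function~\cite{sivers} for all light quarks and antiquarks, and to the conclusion that $\Delta^N\!f_{\bar s/p^\uparrow}$ is positive and large. That analysis used an 11-parameter gaussian ansatz, leading order (LO) QCD and a particular set of fragmentation functions, on which its description of kaons depends.

Later extractions have introduced transverse momentum dependent (TMD) evolution up to N$^3$LO~\cite{ekt,bpv}, neural networks~\cite{fk} and complete twist-three evolution~\cite{pv}. They too fit a trial function and take the fragmentation functions from other fits. Point-by-point extractions have reached the valence and $\bar u-\bar d$ combinations~\cite{mbb,weighted}, again with external fragmentation functions, but not $s$ or $\bar s$. The nonparametric study of Ref.~\cite{pixel} addresses the limited resolution in impact parameter, rather than flavour separation.

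Here we solve the flavour separation problem without an ansatz. We use three known ideas. Bessel weighting turns TMD convolutions into products~\cite{bgmp}, so that unknown factors can be cancelled between cross sections~\cite{bv}. Isospin and charge conjugation select useful combinations of hadrons, as shown for collinear distributions by Christova and Leader~\cite{cl}. Back-to-back pairs in $e^+e^-$ annihilation are sensitive to flavour~\cite{pairs}, and serve to normalize the Collins function~\cite{collinsff}. To our knowledge, the complete description of the SIDIS ambiguity, the closed solution for all six flavours and the Drell--Yan relations derived below are new.

We assume leading-power TMD factorization with one-photon exchange, three active flavours, charge conjugation and isospin symmetry. Products of weak decays are removed from the yields, and neutron data are corrected for nuclear effects. The Sivers asymmetry for a hadron $h$ produced on a target $N=p,n$ is
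\be
A_{UT}^{\sin(\phi_h-\phi_S)}=\frac{F_{UT}^{\sin(\phi_h-\phi_S)}}{F_{UU}}\,.
\ee
We set $q_T=P_{hT}/z$ and normalize $F_{UU}$ so that, in the parton model, $\int d^2\bfq_T F_{UU}=\sum e_q^2f_1^q(x)D_q^h(z)$. For $e^+e^-\to h\,h'X$, with the hadrons in opposite hemispheres, $q_T$ is the transverse momentum of the photon relative to the two hadrons. The azimuthally averaged cross section defines $F_{ee}$ through
\be
\frac{d\sigma}{dz\,dz'\,d^2\bfq_T\,d\cos\theta}
=\frac{3\pi\alpha^2}{2Q^2}\,(1+\cos^2\theta)\,F_{ee}\,.
\ee
In impact parameter space the factorization theorems~\cite{book}, with the conventions of Ref.~\cite{bpv} for the Sivers function, read
\begin{align}
U_N^h&\equiv\frac{9}{H_S}\int\! d^2\bfq_T\,J_0(bq_T)\,F_{UU}
=\sum_{q,\bar q}9e_q^2\,f_1^{q/N}(x,b)\,D_q^h(z,b)\,,\label{U}\\
T_N^h&\equiv\frac{-9}{MbH_S}\int\! d^2\bfq_T\,J_1(bq_T)\,F_{UT}^{\sin(\phi_h-\phi_S)}
=\sum_{q,\bar q}9e_q^2\,f_{1T}^{\perp q/N}(x,b)\,D_q^h(z,b)\,,\label{T}\\
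C^{hh'}&\equiv\frac{9}{H_A}\int\! d^2\bfq_T\,J_0(bq_T)\,F_{ee}
=\sum_{q,\bar q}9e_q^2\,D_q^h(z,b)\,D_{\bar q}^{h'}(z',b)\,,\label{C}
\end{align}
where $M$ is the nucleon mass and all TMDs are taken at $\mu^2=\zeta=Q^2$. The same $D_q^h$ enters both processes~\cite{cm}. The hard factors $H_S$ and $H_A$ are perturbative. They are flavour independent, because the terms in which the photon couples to a closed quark loop are proportional to $e_u+e_d+e_s=0$. In momentum space $\Delta^N\!f_{q/p^\uparrow}=-(2k_\perp/M)f_{1T}^{\perp q}$, so the result of Ref.~\cite{source} corresponds to $f_{1T}^{\perp\bar s}(x,b)<0$.

At fixed $b$, a change of $Q$ multiplies all these TMDs by one common factor, independent of flavour, spin, $x$ and $z$~\cite{book,bpv}. Data taken at $Q'$ are therefore brought to $Q$ by the measured ratio $U(Q)/U(Q')$, for any non vanishing $U$ at fixed $x$ and $z$. No model of the Collins--Soper kernel is needed. From now on we fix $b>0$ and $Q$.

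We call a {\em channel} $a$ any linear combination of hadron yields, integrated over $z$ with chosen weights. Take it to be even ($\eta=+$) or odd ($\eta=-$) under charge conjugation, so that $D_{\bar q}^a=\eta D_q^a$. For $q=u,d,s$ define
\be
f_q^\eta=f_1^{q/p}+\eta f_1^{\bar q/p}\,,\qquad
t_q^\eta=f_{1T}^{\perp q/p}+\eta f_{1T}^{\perp\bar q/p}\,,\qquad
E^{aa'}=\tfrac{\eta}{2}\,C^{aa'}\,.
\ee
The two sectors decouple, and we drop $\eta$ where possible. Let $(X,g)$ stand for either $(U,f)$ or $(T,t)$. Then Eqs.~(\ref{U})--(\ref{C}) become
\be
\begin{aligned}
X_p^a&=4g_uD_u^a+g_dD_d^a+g_sD_s^a\,,\\
X_n^a&=4g_dD_u^a+g_uD_d^a+g_sD_s^a\,,\\
E^{aa'}&=4D_u^aD_u^{a'}+D_d^aD_d^{a'}+D_s^aD_s^{a'}\,.
\end{aligned}\label{basic}
\ee

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\eta$ & $V$ & $I$\\
\hline
$+$ & $K^++K^--2K^0_S$ & $K^++K^-+2K^0_S$\\
$-$ & $\pi^+-\pi^-$ & $\Lambda-\bar\Lambda$ \ or \ $K^{*-}+\bar K^{*0}-K^{*+}-K^{*0}$\\
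\hline
\end{tabular}
\end{center}
\caption{Channels odd ($V$) and even ($I$) under $u\leftrightarrow d$. The $K^*$ states can be reconstructed from $K^\pm\pi^\mp$ and $K^0_S\pi^\pm$ pairs. Hadron spins are summed over.\label{tab}}
\end{table}

In each sector we choose a channel $V$ that is odd, and a channel $I$ that is even, under the isospin rotation exchanging $u$ and $d$; see Table~\ref{tab}. By symmetry their fragmentation functions have the form
\be
(D_u,D_d,D_s)^V=(v,-v,0)\,,\qquad (D_u,D_d,D_s)^I=(w,w,\xi)\,.\label{VI}
\ee
We consider solutions with $v\neq0$ and $\xi\neq0$, and assume no other relation between favoured and unfavoured fragmentation. With $X_\Sigma=X_p+X_n$ and $X_\Delta=X_p-X_n$, Eq.~(\ref{basic}) gives
\be
\begin{aligned}
X_\Sigma^V&=3(g_u+g_d)\,v\,,& X_\Delta^V&=5(g_u-g_d)\,v\,,\\
X_\Sigma^I&=5(g_u+g_d)\,w+2g_s\,\xi\,,\qquad& X_\Delta^I&=3(g_u-g_d)\,w\,.
\end{aligned}\label{four}
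\ee
Suppose that $f_u\neq f_d$ at some $x_0$. Unpolarized data then measure the $Q$-independent ratio
\be
\rho\equiv\frac{5w}{3v}=\frac{25}{9}\,\frac{U_\Delta^I(x_0)}{U_\Delta^V(x_0)}\,,\label{rho}
\ee
and the first three of Eqs.~(\ref{four}) are equivalent to
\be
g_uv=\frac{4X_p^V+X_n^V}{15}\,,\qquad
g_dv=\frac{X_p^V+4X_n^V}{15}\,,\qquad
g_s\,\xi=\frac{X_\Sigma^I-\rho X_\Sigma^V}{2}\,.\label{prod}
\ee
This step has the same algebra as the LO collinear relations of Ref.~\cite{cl}, but here it holds to all orders. In Ref.~\cite{cl} the normalizations are supplied by inclusive DIS, which gives no information at finite $b$, and $s-\bar s$ appears multiplied by an unknown fragmentation function.

We can now say exactly what SIDIS determines. {\em The distributions which reproduce the same polarized and unpolarized SIDIS cross sections as a given solution, for all hadrons and all $x$, $z$, $q_T$ and $Q$, are precisely}
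\be
g_{u,d}^\eta\to\lambda_\eta(b)\,g_{u,d}^\eta\,,\qquad
g_s^\eta\to\kappa_\eta(b)\,g_s^\eta\,,\label{amb}
\ee
{\em with four non vanishing functions $\lambda_\pm,\kappa_\pm$, common to $g=f$ and $g=t$.}

Indeed, two solutions have the same $\rho$ by Eq.~(\ref{rho}), and hence the same right-hand sides in Eq.~(\ref{prod}). They are therefore related by Eq.~(\ref{amb}), with $\lambda=v/v'$ and $\kappa=\xi/\xi'$. Conversely, accompany Eq.~(\ref{amb}) by $D_{u,d}^a\to D_{u,d}^a/\lambda_\eta$ and $D_s^a\to D_s^a/\kappa_\eta$ in every channel of the sector. Each term of $X_N^a$ is unchanged. The isospin relations are preserved, since $u$ and $d$ are rescaled alike. The transformation also commutes with evolution, so neither more hadrons nor more energies can detect it.

Matching onto collinear distributions does not remove this freedom, since the four functions may equal 1 at small $b$ and differ from 1 elsewhere. If $f_1^s=f_1^{\bar s}$, as in Ref.~\cite{source}, then $\kappa_-$ changes no unpolarized distribution, nor the sum $D_s^h+D_{\bar s}^h$. It is then invisible in unpolarized Drell--Yan and single-hadron annihilation cross sections as well. Positivity bounds in momentum space may narrow the range of the four functions; we do not impose them.

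Some statements about signs survive. We adopt
\be
v_\pm>0\,,\qquad \xi_\pm>0\,.\label{signs}
\ee
At small $b$ these inequalities say that a $u$ quark gives more $\pi^+$ than $\pi^-$ and more charged than neutral kaons, and that an $s$ quark gives kaons, and more $\Lambda$ than $\bar\Lambda$ (or more $\bar K^*$ than $K^*$). By continuity they extend up to the first zero in $b$. They are our only input on fragmentation beyond symmetry. From Eq.~(\ref{prod}),
\be
f_{1T}^{\perp\bar s}=\frac{W^+}{4\xi_+}-\frac{W^-}{4\xi_-}\,,\qquad
W^\eta\equiv\left(T_\Sigma^I-\rho\,T_\Sigma^V\right)^\eta,\label{W}
\ee
and by Eq.~(\ref{amb}) SIDIS allows any positive $\xi_+$ and $\xi_-$. Hence {\em SIDIS data imply $f_{1T}^{\perp\bar s}(x,b)<0$, the sign found in Ref.~\cite{source}, if and only if}
\be
W^+\le0\le W^-\,,\qquad (W^+,W^-)\neq(0,0)\,.\label{test}
\ee
Sufficiency is clear from Eq.~(\ref{W}). If instead $W^+>0$ or $W^-<0$, a small enough $\xi_+$ or $\xi_-$ makes $f_{1T}^{\perp\bar s}$ positive, and if both vanish it is zero. The only polarized target needed for this test is an isoscalar one.

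The same argument applies to each flavour. When $|f_{1T}^{\perp q}|\neq|f_{1T}^{\perp\bar q}|$, SIDIS fixes the sign of the one with larger modulus and leaves the sign of the other free. In particular, where the $u$ Sivers function dominates the $\bar u$ one, SIDIS alone cannot give the sign of the latter.

We now add the annihilation data. Inserting Eq.~(\ref{VI}) into the last of Eqs.~(\ref{basic}) gives
\be
E^{VV}=5v^2\,,\qquad E^{VI}=3vw\,,\qquad E^{II}=5w^2+\xi^2\,.\label{EE}
\ee
Thus $\rho=25E^{VI}/(9E^{VV})$ and $\rho E^{VI}=5w^2$. With the signs (\ref{signs}), it follows that $v=\sqrt{E^{VV}/5}$ and $\xi=\sqrt{E^{II}-\rho E^{VI}}$. Substitution into Eq.~(\ref{prod}) gives our main result. {\em In each sector}
\be
\boxed{\;
t_u=\frac{4T_p^V+T_n^V}{3\sqrt{5E^{VV}}}\,,\qquad
t_d=\frac{T_p^V+4T_n^V}{3\sqrt{5E^{VV}}}\,,\qquad
t_s=\frac{T_\Sigma^I-\rho\,T_\Sigma^V}{2\sqrt{E^{II}-\rho E^{VI}}}\;}\label{main}
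\ee
{\em and the six Sivers functions are}
\be
f_{1T}^{\perp q}(x,b)=\tfrac12\,(t_q^++t_q^-)\,,\qquad
f_{1T}^{\perp\bar q}(x,b)=\tfrac12\,(t_q^+-t_q^-)\,,\qquad q=u,d,s\,.
\ee
Replacing $T$ by $U$ gives the six unpolarized TMDs. Notice that Eq.~(\ref{main}) is linear in the polarized data, and that its denominators are just $15v$ and $2\xi$. One never divides by a sea distribution, so $s$ and $\bar s$ are separated even when $f_1^s=f_1^{\bar s}$. The conditions $v\neq0$ and $\xi\neq0$ can be checked on the data, as they say that the two radicands are positive.

The additional input is minimal. Since $\rho$ can be taken from Eq.~(\ref{rho}), and $\rho E^{VI}=\frac{9}{25}\rho^2E^{VV}$, only $E^{VV}$ and $E^{II}$ are required in each sector. This makes four numbers for each $b$. When the $t_q^\eta$ do not vanish, Eq.~(\ref{amb}) gives a four-parameter family of distinct Sivers functions. Three continuous observables cannot separate them, because no continuous map from an open set of $\mathbb R^4$ into $\mathbb R^3$ is one-to-one.

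The remaining data test the assumptions. Measurements in the channels $V$ and $I$ admit a solution with $v,\xi\neq0$ if and only if
\be
E^{VV}>0\,,\qquad 9E^{VV}E^{II}>25\,(E^{VI})^2\,,\qquad
E^{VV}X_\Delta^I=E^{VI}X_\Delta^V\,,\label{cons}
\ee
the last for $X=U,T$ and all $x$. Necessity follows from Eqs.~(\ref{four}) and (\ref{EE}). Conversely, the inequalities allow us to solve Eq.~(\ref{EE}) for real $v,w,\xi$, and Eq.~(\ref{prod}) then defines the $g_q$. Three of Eqs.~(\ref{four}) hold by construction, and the fourth is the equality in (\ref{cons}).

Isospin symmetry in kaon production has recently been questioned~\cite{iso}. We therefore give a second solution, which {\em uses no isospin relation between fragmentation functions and needs only charged pions and kaons}. In each sector take any three channels whose $3\times3$ matrix $E$ is invertible. Natural candidates are $\pi^++\eta\,\pi^-$ in one $z$ bin and $K^++\eta K^-$ in two.

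Let $G={\rm diag}(4,1,1)$ and ${\cal D}_{qa}=D_q^a$. Equations~(\ref{basic}) read $X={\cal D}^{\sf T}Gg$ and $E={\cal D}^{\sf T}G{\cal D}$, where $g=(g_u,g_d,g_s)$ for the proton and $(g_d,g_u,g_s)$ for the neutron. Since $E$ is invertible, so is ${\cal D}$. For any two SIDIS measurements it then cancels from
\be
\langle X,X'\rangle\equiv X^{\sf T}E^{-1}X'=g^{\sf T}Gg'\,.\label{inner}
\ee
Choose $x_0$ where $f_u>f_d$; this inequality replaces $v>0$ as a sign input. The measurement $U_\Delta(x_0)$ corresponds to $g=(f_u-f_d)(1,-1,0)$. Hence
\be
Z\equiv\frac{\sqrt5\;U_\Delta(x_0)}{\sqrt{\langle U_\Delta(x_0),U_\Delta(x_0)\rangle}}
\ee
corresponds to $(1,-1,0)$, so that $\langle T_p,Z\rangle=4t_u-t_d$ and $\langle T_n,Z\rangle=4t_d-t_u$. We obtain
\be
\begin{gathered}
t_u=\tfrac1{15}\langle4T_p+T_n,Z\rangle\,,\qquad
t_d=\tfrac1{15}\langle T_p+4T_n,Z\rangle\,,\\
t_s(x)\,t_s(x')=\langle T_p(x),T_p(x')\rangle-4t_u(x)\,t_u(x')-t_d(x)\,t_d(x')\,.
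\end{gathered}\label{second}
\ee
This fixes $t_s$ up to one sign common to all $x$, the case $\kappa_\eta=-1$ of Eq.~(\ref{amb}). If $t_s$ and $t_u+t_d$ are linearly independent functions of $x$, the vectors $(1,-1,0)$ and $t(x)$ span $\mathbb R^3$. The equations $X={\cal D}^{\sf T}Gg$ then give ${\cal D}$, and the sign is fixed by that of one non vanishing $D_s^a$. The price of this solution is that $t_s^2$ is a small difference of larger terms, so it demands much more precise data than Eq.~(\ref{main}).

The same algebra gives predictions for Drell--Yan experiments. Define $U_{DY}(x,x')$ and $T_{DY}(x,x')$ as the Bessel transforms equal to the right-hand sides of Eqs.~(\ref{U}) and (\ref{T}), with $D_q^h$ replaced by the distribution $f_1^{\bar q}(x',b)$ of the unpolarized beam. The Sivers function in $T_{DY}$ is predicted to be minus the SIDIS one~\cite{signchange}. For $p^\uparrow p$ collisions we use the identity $f_{1T}^{\perp q}f_1^{\bar q}+f_{1T}^{\perp\bar q}f_1^q=\frac12(t_q^+f_q^+-t_q^-f_q^-)$. Together with Eq.~(\ref{inner}), it gives
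\be
T_{DY}^{pp}(x,x')=-\frac12\sum_{\eta=\pm}\eta\,\langle T_p(x),U_p(x')\rangle^\eta\,.\label{pp}
\ee

For a pion beam, neither annihilation data nor a neutron target is needed. Isospin and charge conjugation give $D_u^a=D_{\bar d}^a$, $D_{\bar u}^a=D_d^a$ and $D_s^a=D_{\bar s}^a$ for each of $a=\pi^+$, $\pi^-$ and $K^++K^-+2K_S^0$. The parton distributions of a pion obey the same relations. In all these cases the cross sections are linear forms in the vector
\be
Y(x)=\left(4f_1^u+f_1^{\bar d},\;4f_1^{\bar u}+f_1^d,\;f_1^s+f_1^{\bar s}\right),
\ee
or in its Sivers analogue $Y_T(x)$. Choose three points $x_i$ for which the matrix $U_p^a(x_i)$ is invertible, and find coefficients $c_i(x,b)$ from the three SIDIS equations $T_p^a(x)=\sum_ic_i\,U_p^a(x_i)$. Invertibility implies that the three linear forms are independent, so $Y_T(x)=\sum_ic_i\,Y(x_i)$. Applying the pion form to this equality yields
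\be
T_{DY}^{\pi p}(x,x_\pi)=-\sum_{i=1}^3c_i(x,b)\,U_{DY}^{\pi p}(x_i,x_\pi)\,.\label{pip}
\ee
The $c_i$ do not depend on $Q$, and the Drell--Yan data are referred to a common scale as explained above. Equations~(\ref{pp}) and (\ref{pip}) test the sign change with the sea fully included and no TMD modelled.

We have not evaluated these formulae on data. As far as we know, the $q_T$-differential pair cross sections and the Bessel-weighted Sivers moments which they require have not been published. We therefore do not decide whether the $\bar s$ Sivers function is large. An application will also have to control power corrections and the finite range of $q_T$, which limit the accessible values of $b$~\cite{bgmp,bv,pixel}. Charm must be negligible or subtracted: it cancels from the $V$ channels, but enters the $I$ channels together with strangeness.

In conclusion, SIDIS determines the light-flavour Sivers functions up to the four rescalings (\ref{amb}). It establishes the $\bar s$ sign reported in Ref.~\cite{source} exactly when the condition (\ref{test}) holds. Four unpolarized $e^+e^-$ correlations and four signs are enough to remove the ambiguity, and Eq.~(\ref{main}) then gives every quark and antiquark Sivers function point by point in $x$ and $b$, to all orders in $\alpha_s$.

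\end{document}
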